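\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}
\newcommand{\G}{\mathcal G}
\newcommand{\Half}{\mathcal H}
\newcommand{\VF}{\mathcal{VF}}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title{Maximally symmetric trees via half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mosher, Sageev, and Whyte proved that every uniform cobounded group of
quasi-isometries of a bounded valence, bushy tree lies in a maximal one, and
that the maximal ones are, up to conjugacy, the isometry groups of a countably
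infinite family of trees. We give a short proof. A tree is recorded by the
clopen sets that its edges cut out of the boundary. Once suitable edges have
been collapsed, an argument with two involutions shows that enlarging the
isometry group can only add to this family of sets, and only in finitely many
ways.
\end{abstract}

\section{Introduction}

A proper metric space is a \emph{model geometry} for a finitely generated group
when the group acts on it isometrically, properly discontinuously, and
cocompactly. Sometimes one space serves a whole quasi-isometry class of groups,
as $\mathbf H^n$ does for the groups quasi-isometric to it. The class $\VF$ of
virtually free groups of finite rank $\ge 2$ behaves differently. Each of its
members has a tree as a model geometry \cite{KPS}, but no single geodesic space
serves them all \cite{QT}. In \cite{MST}, Mosher, Sageev, and Whyte found the
substitute: a countable family of \emph{maximally symmetric} trees, whose
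isometry groups cannot be enlarged and which together serve all of $\VF$. The
purpose of this paper is to give a short proof of their two main theorems.

\paragraph{Statements of results}
Trees are simplicial, with edges of length~1. A tree $T$ is \emph{bushy} if the
vertices whose complement has at least three unbounded components are coarsely
dense. It is \emph{thornless} if no vertex has valence~1, and \emph{cocompact}
if $T/\Isom T$ is compact. We write $\QI(T)$ for the group of quasi-isometries
of $T$ modulo bounded distance, and $\ad_f\colon\QI(T)\to\QI(T')$ for
conjugation by a quasi-isometry $f\colon T\to T'$. A subgroup of $\QI(T)$ is
\emph{uniform} if its elements have representatives with common constants, and
is then \emph{cobounded} if these representatives quasi-act coboundedly.

\begin{theorem}[Characterization \cite{MST}]\label{ThmChar}
Let $T$ be a bushy, cocompact, thornless tree of bounded valence. These three
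conditions are equivalent.
\begin{itemize}
\item[(a)] $\Isom T$ is maximal among the uniform cobounded subgroups of
$\QI(T)$.
\item[(b)] Every continuous, proper, cocompact embedding of $\Isom T$ in the
isometry group of a bushy, thornless tree $T'$ of bounded valence is an
isomorphism.
\item[(c)] Every continuous, proper, cocompact embedding of $\Isom T$ in a
locally compact group having no nontrivial compact normal subgroup is an
isomorphism.
\end{itemize}
\end{theorem}

As in \cite[\S2.1]{MST}, cocompactness in (b) refers to the action on $T'$. A
tree satisfying these conditions is \emph{maximally symmetric}.

A bushy, cocompact tree of bounded valence is \emph{index~1 normalized} if
$\Stab(e)$ is a proper subgroup of $\Stab(v)$ whenever the edge $e$ is incident
to the vertex $v$; stabilizers are taken in the full isometry group. Such a tree
is thornless, and no isometry inverts an edge. (Inverted edges are subdivided in
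\cite{MST} too. Uniqueness below requires this, since a regular tree has the
same isometries as its barycentric subdivision.) We call $T$ \emph{unimodular}
if $\Isom T$ is.

\begin{theorem}[Existence and uniqueness \cite{MST}]\label{ThmMain}
Let $\tau$ be a bushy tree of bounded valence.
\begin{enumerate}
\item Each uniform cobounded subgroup of $\QI(\tau)$ lies in a maximal one.
\item Each maximal one has the form $\ad_f(\Isom T)$, where $T$ is maximally
symmetric and index~1 normalized and $f\colon T\to\tau$ is a quasi-isometry. If
it also equals $\ad_{f'}(\Isom T')$, with $T'$ index~1 normalized and
$f'\colon T'\to\tau$ a quasi-isometry, then $\ad_f=\ad_{f'}\circ\ad_h$ for some
isometry $h\colon T\to T'$.
\item The assignment $T\mapsto\ad_f(\Isom T)$ is a bijection from isometry
classes of index~1 normalized, maximally symmetric trees to conjugacy classes of
maximal uniform cobounded subgroups of $\QI(\tau)$.
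\item These classes form a countable set. Infinitely many are unimodular, and
infinitely many are not.
\end{enumerate}
\end{theorem}

\begin{corollary}[\cite{MST}]\label{CorVF}
Each group in $\VF$ has a maximally symmetric model geometry, which is the
Bass--Serre tree of a splitting of the group as a finite graph of finite groups.
\end{corollary}

The proof of Theorem~\ref{ThmMain} in \cite{MST} occupies \S\S4--6 of that
paper. It develops a covering theory for edge-indexed graphs, gives an algorithm
that enlarges the group by collapses, blowups and subcovers, and proves that the
algorithm stops. It then certifies the output by analyzing the folds of an
equivariant map between trees, with separate cases for edges of index~2.

We use none of this, and work on the boundary instead. Each edge of a tree cuts
the boundary into two \emph{half-spaces}. Suppose that no vertex stabilizer of
$T$ fixes an edge, which can be arranged by collapsing. Then at each end of an
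edge there is an involution which moves that edge and is supported on just two
branches. These two involutions force the half-spaces of the edge to be
half-spaces of every tree with at least as much symmetry as $T$
(Proposition~\ref{PropRefine}). Uniqueness follows at once. So does existence,
because there are only finitely many invariant ways to add half-spaces to those
of $T$. The one deep result we quote is the straightening of quasi-actions from
\cite{QT}, Theorem~\ref{ThmQT} below. It is the starting point of the original
proof as well, and it says nothing about maximality or uniqueness.

Several ideas are borrowed. From \cite{MST} we keep the collapse of index~1
edges, the plan of the proof of Theorem~\ref{ThmChar}, and the shape of the
examples. Our involutions are instances of Tits' independence property
\cite{Tits}, and one is used in \cite[Lemma~23]{MST}.
Proposition~\ref{PropRefine} is a boundary form of the description by blowups
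reached in the proof of \cite[Proposition~22]{MST}. It is close to the rigidity
theorems of Bass and Lubotzky \cite{BL} and of Forester \cite{For}, and its
first part could also be extracted from the latter. Multiplying elliptic
elements at the two ends of an edge is a step in Guirardel's proof of Forester's
theorem \cite[Lemma~2.2]{Gui}. Recovering a tree from a nested family of sets
goes back to Dunwoody \cite{Dun}, and clopen subsets of the boundary serve as
coarse edges in \cite{QT}. What seems to be new is the use of the supports of
the involutions in place of any analysis of folds, and of a count of half-spaces
in place of the algorithm. We do not treat the supplementary results of
\cite{MST} on algorithms and on edge-indexings of a given graph.

\section{Preliminaries}

\subsection{Quasi-isometries}

We use two standard facts about bushy trees $T,T'$ of bounded valence.
\begin{itemize}
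\item[(Q1)] $T$ and $T'$ are quasi-isometric. Their spaces of ends are Cantor
sets, and a quasi-isometry $T\to T'$ extends to a homeomorphism
$\partial T\to\partial T'$.
\item[(Q2)] Two $K,C$ quasi-isometries $T\to T'$ with the same extension are at
sup distance bounded in terms of $K,C,T,T'$.
\end{itemize}
The second holds because centers of ideal tripods are coarsely dense and are
coarsely preserved. In particular $\QI(T)$ acts faithfully on $\partial T$.

A \emph{quasi-action} of a group assigns to each element $g$ a self
quasi-isometry $A_g$, with common constants, so that $A_1$ is close to the
identity and $A_gA_h$ is uniformly close to $A_{gh}$. It is \emph{cobounded} if
some bounded set meets every quasi-orbit. A quasi-isometry $f$
\emph{quasiconjugates} $A$ to $B$ if $fA_g$ is uniformly close to $B_gf$. By
(Q2), representatives with common constants for a uniform subgroup of $\QI(T)$
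form a quasi-action.

\begin{theorem}[{\cite[Theorem~1]{QT}}]\label{ThmQT}
A cobounded quasi-action of any group on a bushy tree of bounded valence is
quasiconjugate to an isometric action on some bushy tree of bounded valence.
\end{theorem}

\subsection{Marked trees}

Fix a bushy tree $\tau$ of bounded valence and put $\Omega=\partial\tau$. A
\emph{marked tree} is a bushy, cocompact, thornless tree $T$ of bounded valence,
together with a quasi-isometry $f\colon T\to\tau$. The marking identifies
$\partial T$ with $\Omega$. An isometry acting trivially on $\partial T$ fixes
every vertex of valence $\ge3$, and so is trivial. We may therefore identify
$\Isom T$ with the uniform cobounded subgroup
\[
G_T=\ad_f(\Isom T)<\QI(\tau).
\]
For marked trees $T,T'$, the actions of $G_T\cap G_{T'}$ on $T$ and on $T'$ are
quasiconjugate, by (Q2). Hence:
\begin{itemize}
\item[$(*)$] A subset of $G_T\cap G_{T'}$ moves a vertex of $T$ a bounded
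distance if and only if it moves a vertex of $T'$ a bounded distance.
\end{itemize}

A marked tree is \emph{thick} if all valences are at least~3. Erasing the
valence~2 vertices of a marked tree $S$ gives a thick marked tree $S^\circ$,
since bushiness bounds the lengths of the segments that become edges. Clearly
$G_S<G_{S^\circ}$, where $<$ allows equality.

\begin{lemma}\label{LemThick}
Each uniform cobounded subgroup of $\QI(\tau)$ lies in $G_T$ for some thick
marked tree $T$.
\end{lemma}

\begin{proof}
Theorem~\ref{ThmQT} gives a cobounded action on a tree, with a quasiconjugacy to
the quasi-action on $\tau$. The union $S$ of the bi-infinite lines in this tree
is an invariant thornless subtree, coarsely dense by bushiness. Mark $S$ by the
quasiconjugacy and take $T=S^\circ$.
\end{proof}

\subsection{Half-spaces}

For an oriented edge $e$ of a marked tree $T$, the \emph{half-space}
$\Omega_e\subset\Omega$ consists of the ends of rays that begin with $e$.
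Reversing $e$ replaces $\Omega_e$ by its complement $\Omega_e^c$. The set
$\Half(T)$ of half-spaces is a $G_T$-invariant basis of clopen sets for
$\Omega$. The half-spaces of the edges leaving a vertex $v$ partition $\Omega$;
we call them the \emph{branches at $v$}. Two subsets $A,B\subset\Omega$
\emph{cross} if each of $A,A^c$ meets each of $B,B^c$. Two members of $\Half(T)$
never cross.

\begin{lemma}\label{LemRecover}
If $T,T'$ are thick and $\Half(T)=\Half(T')$, then some isometry $T\to T'$
induces the identity on $\Omega$. In particular $G_T=G_{T'}$.
\end{lemma}

\begin{proof}
In a thick tree, distinct oriented edges have distinct half-spaces, and
$\Omega_{e'}\subset\Omega_e$ exactly when some ray beginning with $e$ traverses
$e'$. So the branches at the terminal vertex of $e$ are $\Omega_e^c$ and the
maximal half-spaces properly contained in $\Omega_e$. Thus the oriented edges,
their reversals, and their incidences can all be read off from $\Half(T)$. The
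resulting isometry $T\to T'$ preserves each half-space, hence each point
of~$\Omega$.
\end{proof}

\section{Characterizing maximally symmetric trees}

We prove Theorem~\ref{ThmChar}, taking $\tau=T$ with the identity marking.

\begin{proof}[Proof that (c) implies (b)]
Let $N$ be a compact normal subgroup of $\Isom T'$. The function
$x\mapsto\sup_{g\in N}d(x,gx)$ is finite and $\Isom T'$-invariant on $T'$, so by
cocompactness it is bounded. Hence $N$ acts trivially on $\partial T'$, and
$N=1$. Now (c) applies.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
By Lemma~\ref{LemThick} it suffices to show that $G_T=G_{T'}$ whenever $T'$ is
thick and $G_T<G_{T'}$. We check that (b) applies to the inclusion. The
stabilizer of an oriented edge of $T'$ is the stabilizer of a clopen subset of
$\Omega$. That subset is a finite union of half-spaces of $T$, so its stabilizer
in $G_T$ is open. Hence the inclusion is continuous. A closed set of isometries
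of a locally finite tree is compact if and only if it moves a vertex a bounded
distance, so the inclusion is proper by $(*)$. Finally, $G_T$ acts coboundedly
on $T$, and hence on $T'$.
\end{proof}

\begin{proof}[Proof that (a) implies (c)]
Regard $G_T$ as a closed cocompact subgroup of the given group $\G$. By the
\v Svarc--Milnor lemma for locally compact groups \cite[\S\S2.C, 4.C]{CH}, both
groups are compactly generated, and in their word metrics the orbit map
$G_T\to T$ and the inclusion $G_T\to\G$ are quasi-isometries. Through these maps
the left action of $\G$ on itself becomes a cobounded quasi-action on $T$. The
induced homomorphism $\rho\colon\G\to\QI(T)$ is the identity on $G_T$, and
$\rho(\G)=G_T$ by (a). By (Q2) the elements of $\ker\rho$ move points a
uniformly bounded distance, so $\ker\rho$ is bounded in $\G$. Its closure is a
compact normal subgroup, hence trivial. Thus $\rho$ is an injective retraction
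onto $G_T$, and $\G=G_T$.
\end{proof}

\section{Reduced trees}

Call a thick marked tree \emph{reduced} if no vertex stabilizer fixes an
incident edge. We allow isometries to invert edges.

\subsection{Collapsing}

\begin{lemma}\label{LemReduce}
Each uniform cobounded subgroup $\G<\QI(\tau)$ lies in $G_T$ for some reduced
tree $T$.
\end{lemma}

\begin{proof}
Among the thick marked trees with $\G<G_T$, choose one with the fewest
$G_T$-orbits of unoriented edges. Suppose that $\Stab(v)$ fixes the edge $e=vw$.
Let $Y$ be the component containing $e$ of the union of all translates of $e$.
We claim that $Y$ is finite.

If $v$ and $w$ are in different orbits, then each translate of $v$ lies on just
one translate of $e$, so $Y$ is a star centered at $w$. If they are in the same
orbit, then the stabilizer of $Y$ is transitive on the vertices of $Y$. So $Y$
is a regular tree, and the rooted trees hanging from it at its various vertices
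are all isometric. Every automorphism of $Y$ therefore extends to $T$. Since
$\Stab(v)$ fixes $e$, this forces $Y=e$.

Collapsing each translate of $Y$ to a point is thus a $G_T$-equivariant
quasi-isometry. It yields a thick marked tree $T_1$ with $G_T<G_{T_1}$ and with
fewer orbits of edges, a contradiction.
\end{proof}

\subsection{Comparing half-spaces}

Suppose that $g\in\Stab(v)$ carries a component $U$ of $T-v$ to a different
component. The isometry equal to $g$ on $U$, to $g^{-1}$ on $gU$, and to the
identity elsewhere is called a \emph{swap at $v$}. It is an involution which
exchanges two branches at $v$ and fixes the rest of $\Omega$ pointwise. In a
reduced tree, every branch at $v$ is moved by some swap at $v$.

\begin{proposition}\label{PropRefine}
Let $T$ be reduced, let $T'$ be thick, and suppose that $G_T<G_{T'}$.
\begin{enumerate}
\item Every half-space of $T$ is a half-space of $T'$.
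\item Every other half-space of $T'$ is a union of branches at a single vertex
$v$ of $T$, and is invariant under the stabilizer of $v$ in $G_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $B=\Omega_e$, where $e$ runs from $v$ to $w$ in $T$. Choose swaps $s$ at
$v$ and $t$ at $w$, each moving $e$. Thus
\[
s \text{ moves only points of } B\cup sB,
\qquad
t \text{ moves only points of } B^c\cup tB^c .
\]
The fixed trees of $s$ and $t$ are disjoint and are joined by $e$, so $ts$ is a
translation of $T$ whose axis contains $e$ \cite[\S I.6.5]{Serre}. Its
attracting end is in $B$, because $tsB\subset tB^c\subset B$.

Now let $s$ and $t$ act on $T'$. Each is an involution fixing a point of
$\Omega$, so it inverts no edge, and its fixed set is a nonempty subtree. These
subtrees are disjoint, since $ts$ has unbounded orbits in $T'$ by $(*)$. Take an
edge of the segment running from $\Fix(s)$ to $\Fix(t)$, with that orientation,
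and let $A\in\Half(T')$ be its half-space. Then
\[
sA\subset A^c,\qquad tA^c\subset A .
\]
We claim that $A=B$. If $x\in A-B$, then $sx\notin A$. So $s$ moves $x$, whence
$x\in sB$ and $sx\in B$. This and the symmetric argument give
\[
s(A-B)\subset B-A,\qquad t(B-A)\subset A-B .
\]
Hence $ts$ maps $A-B$ into itself. But iterating $ts$ eventually carries every
point of $\Omega$, except the repelling end, into $B$. So $A-B$ has at most one
point, and being open in a Cantor set it is empty. The second inclusion then
shows that $B-A$ is empty too.

(2) Let $A\in\Half(T')-\Half(T)$, and call a half-space of $T$ \emph{mixed} if
it meets both $A$ and $A^c$. By (1), $A$ crosses no half-space of $T$, so a
half-space and its complement are never both mixed. Start at any vertex of $T$,
and step along an edge with mixed half-space for as long as one is available.
This walk never backtracks. It cannot go on forever, since it would converge to
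a point in the closures of both $A$ and $A^c$. So it stops at a vertex $v$ with
no mixed branch, and $A$ is a union of branches at $v$.

Since $A\notin\Half(T)$, each of $A$ and $A^c$ contains at least two branches at
$v$. If $A$ were not $\Stab(v)$-invariant, some swap $s$ would exchange a branch
in $A$ with a branch in $A^c$. It would fix another branch in each, so $sA$
would cross $A$. This is impossible, as both belong to $\Half(T')$.
\end{proof}

\begin{corollary}\label{CorFinite}
If $T$ is reduced, then only finitely many of the groups $G_{T'}$ with $T'$
thick contain $G_T$.
\end{corollary}

\begin{proof}
Consider the subsets of $\Omega$ which are unions of branches at a single vertex
of $T$. As $T$ is locally finite and cocompact, they fall into finitely many
$G_T$-orbits. By Proposition~\ref{PropRefine}, $\Half(T')$ is a union of some of
these orbits, and by Lemma~\ref{LemRecover} it determines $G_{T'}$.
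\end{proof}

\paragraph{Remark}
It matters that $G_T$ is the full isometry group. A closed cocompact subgroup
may act properly and cocompactly on regular trees of arbitrarily large valence
\cite{Car}.

\section{Enumerating maximally symmetric trees}

\subsection{Normalization}

For a thick marked tree $T$, let $\widehat T$ be the result of adding a vertex
at the midpoint of each edge that $G_T$ inverts. Isometries of $\widehat T$
preserve the set of original vertices, so $G_{\widehat T}=G_T$.

\begin{lemma}\label{LemNormal}
If $T$ is reduced, then $\widehat T$ is index~1 normalized. Conversely, if $S$
is an index~1 normalized marked tree and $G_S$ is a maximal uniform cobounded
subgroup, then $S=\widehat T$ for the reduced tree $T=S^\circ$.
\end{lemma}

\begin{proof}
No edge of $\widehat T$ is inverted, and the two edges at each new vertex are
exchanged by its stabilizer. This gives the first statement.

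For the second, maximality gives $G_S=G_T$, and $T$ is reduced because no vertex
stabilizer of $S$ fixes an incident edge. At a valence~2 vertex $u$ of $S$, some
isometry exchanges the two edges. It reverses the segment of $S$ which forms the
edge of $T$ through $u$, so $u$ is the midpoint of that segment. Thus only
inverted edges of $T$ are subdivided in $S$, and each at most once. All of them
are subdivided, since $S$ has no inversions.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain} and Corollary~\ref{CorVF}}

\begin{proof}[Proof of (1)]
By Lemma~\ref{LemReduce} the given subgroup lies in $G_T$ with $T$ reduced.
Among the finitely many groups of Corollary~\ref{CorFinite}, choose one that is
maximal under inclusion. By Lemma~\ref{LemThick} it is a maximal uniform
cobounded subgroup.
\end{proof}

\begin{proof}[Proof of (2)]
By Lemma~\ref{LemReduce} a maximal subgroup $\G$ equals $G_T=G_{\widehat T}$
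with $T$ reduced. The tree $\widehat T$ is index~1 normalized by
Lemma~\ref{LemNormal}, and it satisfies condition (a) of Theorem~\ref{ThmChar}.

Any other index~1 normalized marked tree with group $\G$ is $\widehat{T'}$ for
some reduced $T'$, by Lemma~\ref{LemNormal}. Proposition~\ref{PropRefine}(1),
applied in both directions, gives $\Half(T)=\Half(T')$. So
Lemma~\ref{LemRecover} provides an isometry $T\to T'$ inducing the identity on
$\Omega$. It is $\G$-equivariant, hence matches the inverted edges, and so gives
an isometry $h\colon\widehat T\to\widehat{T'}$. If $f,f'$ are the markings, then
$f$ and $f'\circ h$ have the same boundary extension, and
$\ad_f=\ad_{f'}\circ\ad_h$ by (Q2).
\end{proof}

\begin{proof}[Proof of (3)]
A maximally symmetric tree $T$ can be marked, by (Q1), and then $G_T$ is
maximal. As the marking varies, $G_T$ runs through exactly one conjugacy class.
So the assignment is well defined. It is onto by the existence statement in (2),
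and one-to-one by the uniqueness statement.
\end{proof}

\begin{proof}[Proof of (4)]
Suppose that the vertices of two trees are colored so that, in both, each vertex
of color $i$ has exactly $n_{ij}$ neighbors of color $j$. Starting from any two
vertices or oriented edges with matching colors, one builds a color preserving
isometry outward, one sphere at a time. Coloring by orbits therefore shows that
a cocompact tree is determined by a finite integer matrix. This proves
countability.

We now give two infinite families of colored trees $T$. In each, the color of a
vertex is determined by its valence, neighbors have different colors, and every
nonzero $n_{ij}$ is at least~2. So the $\Stab(v)$-orbits of edges at $v$
correspond to the colors of the neighbors, and $T$ is both reduced and index~1
normalized. By Lemmas~\ref{LemReduce} and~\ref{LemRecover}, to prove $T$
maximally symmetric it suffices to show that $\Half(T')=\Half(T)$ whenever $T'$
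is reduced and $G_T<G_{T'}$.

\smallskip\noindent\emph{Unimodular examples.}
For $p>3$, let $T$ have valences alternating between $p$ and~$3$. Each vertex
stabilizer is transitive on the branches at its vertex, so
$\Half(T')=\Half(T)$ by Proposition~\ref{PropRefine}. The group $G_T$ is
generated by the stabilizers of two adjacent vertices. These are compact, so the
modular homomorphism is trivial.

\smallskip\noindent\emph{Nonunimodular examples.}
Fix $n\ge4$, take the colors in $\Z/3$, and put $(b_0,b_1,b_2)=(2,3,4)$. Let
each vertex of color $i$ have $n$ \emph{forward} edges, leading to color $i+1$,
and $b_i$ \emph{backward} edges, leading to color $i-1$. By
Proposition~\ref{PropRefine}, a half-space of $T'$ which is not one of $T$ is
the union of all forward branches, or of all backward branches, at some vertex
$v$. Split each such $v$ into an edge $v^-v^+$, attaching the backward edges to
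$v^-$ and the forward edges to $v^+$. The result is thick and has the same
half-spaces as $T'$, so by Lemma~\ref{LemRecover} it is $T'$. If a split vertex
$v$ has color $i$, then $v^-$ has valence $b_i+1$. Every other neighbor of $v^+$
has valence $b_{i+1}+1$ or $b_{i+1}+n$, and neither equals $b_i+1$. So the
stabilizer of $v^+$ in $G_{T'}$ fixes the edge $v^+v^-$, although $T'$ is
reduced. Hence no vertex is split, and $\Half(T')=\Half(T)$.

Let $\mu$ be a left Haar measure on $G_T$. For a forward edge $e$ from $v$ to a
vertex $w$ of color $j$ we have $\mu(\Stab v)=n\,\mu(\Stab e)$ and
$\mu(\Stab w)=b_j\,\mu(\Stab e)$. Three forward steps thus multiply the measure
of the stabilizer by $24/n^3\ne1$, and they end in the orbit where they began.
Conjugate subgroups therefore have different measures, and $G_T$ is not
unimodular.

\smallskip
Within each family the trees are distinguished by their valences.
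\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorVF}]
A group $G\in\VF$ acts properly discontinuously and cocompactly on a bushy tree
$\tau$ of bounded valence \cite{KPS}. Its image in $\QI(\tau)$ is uniform and
cobounded, so it lies in $G_T$ for some index~1 normalized, maximally symmetric
$T$. By (Q2) the actions of $G$ on $\tau$ and on $T$ are quasiconjugate. Hence
the action on $T$ is also properly discontinuous and cocompact. It has no
inversions, so $T/G$ is the required graph of groups.
\end{proof}

\begin{thebibliography}{MSW03}

\bibitem[BL94]{BL}
H.~Bass and A.~Lubotzky, \emph{Rigidity of group actions on locally finite
trees}, Proc. London Math. Soc. (3) \textbf{69} (1994), 541--575.

\bibitem[Car18]{Car}
M.~Carette, \emph{Commability of groups quasi-isometric to trees}, Ann. Inst.
Fourier \textbf{68} (2018), 1365--1398.

\bibitem[CH16]{CH}
Y.~Cornulier and P.~de~la Harpe, \emph{Metric geometry of locally compact
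groups}, EMS Tracts in Mathematics 25, European Mathematical Society, 2016.

\bibitem[Dun79]{Dun}
M.~J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one},
Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem[For02]{For}
M.~Forester, \emph{Deformation and rigidity of simplicial group actions on
trees}, Geom. Topol. \textbf{6} (2002), 219--267.

\bibitem[Gui03]{Gui}
V.~Guirardel, \emph{A very short proof of Forester's rigidity result}, Geom.
Topol. \textbf{7} (2003), 321--328.

\bibitem[KPS73]{KPS}
A.~Karrass, A.~Pietrowski, and D.~Solitar, \emph{Finite and infinite cyclic
extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem[MSW02]{MST}
L.~Mosher, M.~Sageev, and K.~Whyte, \emph{Maximally symmetric trees}, Geom.
Dedicata \textbf{92} (2002), 195--233. Numbering follows arXiv:math/0012004.

\bibitem[MSW03]{QT}
L.~Mosher, M.~Sageev, and K.~Whyte, \emph{Quasi-actions on trees I. Bounded
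valence}, Ann. of Math. (2) \textbf{158} (2003), 115--164.

\bibitem[Ser80]{Serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Tit70]{Tits}
J.~Tits, \emph{Sur le groupe des automorphismes d'un arbre}, Essays on topology
and related topics, Springer, 1970, 188--211.

\end{thebibliography}

\end{document}
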